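\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[String topology of classifying spaces at odd torsion primes]
{The BV algebra in string topology of classifying spaces at odd torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

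\begin{abstract}
Let $(G,p)$ be $(F_4,3)$, $(E_6,3)$, $(E_8,5)$, or $(PU(p),p)$ with $p$ odd.
In these cases $H^*(BG;\F_p)$ is not polynomial. We prove that the mod $p$
cochain algebra of $BG$ is quasi-isomorphic to the cochain algebra $A$ of the
additive group acting by translation on a space of polynomials in one variable.
We then identify the Batalin-Vilkovisky algebra $H^{*+\dim G}(LBG)$ with the
Hochschild cohomology of $A$, for a volume form with two explicit terms.
Together with the computation of Kuribayashi and Menichi, this gives the
Batalin-Vilkovisky algebra over $\overline{\F}_p$ for every simple
simply-connected compact Lie group and every odd prime, except $E_7$ and $E_8$
at $3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group of dimension $d$ and let $LBG$ be the
free loop space of its classifying space. Following the work of Chas and
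Sullivan on manifolds~\cite{CS}, Chataur and Menichi~\cite{CM} constructed a
product on $\bH^*(LBG):=H^{*+d}(LBG)$, the \emph{dual of the loop coproduct}.
With the operator $\Delta$ given by rotating loops, $\bH^*(LBG)$ is a
Batalin-Vilkovisky algebra, or BV algebra~\cite[Corollary 9.3]{KM}.
Kuribayashi and Menichi~\cite{KM} computed it when $H^*(BG;\F_p)$ is a
polynomial algebra. For $p$ odd, they found the Hochschild cohomology of the
exterior algebra $H_*(G;\F_p)$. For $SO(3)$ and $G_2$ modulo $2$, they found a
different BV algebra, whose unit is not in the image of $\Delta$.

For $p$ odd, their hypothesis says that $H_*(G;\Z)$ has no $p$-torsion. Among
the simple simply-connected groups, it excludes $F_4$, $E_6$, $E_7$, $E_8$ at
$3$ and $E_8$ at $5$. It also excludes $PU(p)$. At these torsion primes, even
$H^*(BG;\F_p)$ is complicated: see Toda~\cite{Toda73}, Kono and
Mimura~\cite{KoMi}, Mimura and Sambe~\cite{MS}, Vistoli~\cite{Vistoli}, and
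Kameko and Mimura~\cite{KaMi}. The additive structure of $H^*(LBG)$ has been
approached through the cobar spectral sequence by Kuribayashi, Mimura and
Nishimoto~\cite{KMN}. Grodal and Lahtinen~\cite{GL} have shown that the
cohomology of a finite group of Lie type is a module over $\bH^*(LBG)$, and the
cases that they leave open for simply-connected groups are at torsion primes.
We know of no computation of the BV algebra $\bH^*(LBG;\F_p)$ for a connected
group with non-polynomial $H^*(BG;\F_p)$.

In this paper, we treat $F_4$ and $E_6$ at $3$, $E_8$ at $5$, and $PU(p)$ at
every odd prime $p$ (Theorem~\ref{main}). To each case we attach an affine
space $X$ of polynomials in one variable $t$. For $PU(p)$, it is the space of
monic polynomials of degree $p$. For $E_8$, it is the space of pairs made of a
monic quintic and a polynomial of degree at most three. The additive group
$\Ga$ acts on $X$ by translating $t$. Our first result is a quasi-isomorphism
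of differential graded algebras
$$
C^*(BG;\F_p)\simeq A:=C^*(\Ga;\F_p[X]).
$$
It takes the place of the formality of $BG$ in the polynomial case, and it
gives the ring $H^*(BG;\F_p)$ with all its Massey products. Our second result
is an isomorphism of BV algebras
$$
\bH^*(LBG;\F_p)\cong \bigl(HH^*(A),\ \Delta_{\omega+c\rho^{r/2}}\bigr).
$$
Here $r$ is the rank of $G$, $\omega$ is the obvious volume form on the quotient
of $X$ by $\Ga$, $\rho$ is the class of the Witt vector cocycle in
$H^2(\Ga;\F_p)$, and $c$ is a non-zero constant which can be taken to be $1$
over $\overline{\F}_p$. The second term is forced by the Euler class of the
adjoint representation, and it keeps the unit out of the image of $\Delta$. So
the phenomenon seen modulo $2$ in~\cite{KM} occurs at every prime. Compare the
unit $x_1x_2+x_1y_2+y_3$ found there for $SO(3)=PU(2)$, whose last term is the
Euler class. We do not determine $c$ over the prime field. We also do not treat
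$E_7$ and $E_8$ at $3$, or the prime $2$.

The proof goes as follows. Descent along $BT\to BG$, for a maximal torus $T$,
filters $C^*(BG)$ in the manner of the even filtration of~\cite{HRW}. We show
that the associated graded algebra is $A$. An obstruction to splitting the
filtration is a Hochschild class. Since $C^*(BG)$ is an $E_\infty$-algebra, this
class has zero bracket with every class that survives to $H^*(BG)$. The relation
between bracket and cup product used in~\cite{KM} then shows that it is
annihilated by the images of these classes under Connes' operator. After
inverting $\rho$, we compute this annihilator and find that it is zero in the
relevant bidegrees.

Several ingredients have appeared elsewhere. Translation of Chern roots is the
basis of Toda's approach to $BPU(n)$~\cite{Toda87}. Monic polynomials of degree
$p$ up to translation form the Hopf algebroid of Gorbounov, Hopkins and
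Mahowald, whose cohomology at $5$ was computed by Hill~\cite{Hill}.
Shepherd-Barron~\cite{SB} showed, using simple singularities, that Weyl group
invariants in types $ADE$ become polynomial after adding variables;
Section~\ref{torus} uses a construction of this kind. Filtered models are due to
Halperin and Stasheff~\cite{HS}. For the use of grading automorphisms with
torsion coefficients, see Cirici and Horel~\cite{CH}.

The paper is organized as follows.

Section 2: We express the dual of the loop coproduct as a cap product.

Section 3: We define $A$ and state the main theorem.

Section 4: We filter $C^*(BG)$, with associated graded algebra $A$.

Section 5: We study the Hochschild homology of $A$ with $\rho$ inverted.

Section 6: We split the filtration, apart from one obstruction for $E_6$.

Section 7: We show that this last obstruction vanishes.

Section 8: We determine the BV-operator.

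\section{The dual of the loop coproduct as a cap product}

Throughout, $p$ is an odd prime and $k=\F_p$. Coefficients are in $k$ unless
stated otherwise. Degrees are cohomological, and $\otimes$ and $\Hom$ of
differential graded objects are derived.

Let $A$ be a differential graded algebra. Let $B$ be Connes' operator on
$HH_*(A)$. For $\phi\in HH^*(A)$, put $i_\phi=\phi\cap-$ and
$L_\phi=[B,i_\phi]$. Then $[L_\phi,i_{\phi'}]=\pm i_{\{\phi,\phi'\}}$. If $\phi$
is the class of a derivation, then $L_\phi$ is up to sign the natural action of
this derivation~\cite{TT}.

We call $u\in HH_*(A)$ a \emph{volume form} if $Bu=0$ and
$-\cap u:HH^*(A)\to HH_*(A)$ is bijective. The operator $\Delta_u$ defined by
$\Delta_u(\phi)\cap u=B(\phi\cap u)$ then extends the Gerstenhaber algebra
$HH^*(A)$ to a BV algebra~\cite{Ginzburg,Menichi}. The overall sign of
$\Delta_u$ does not matter, since the automorphism
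$\phi\mapsto(-1)^{|\phi|}\phi$ changes it.

Suppose that $A$ is an $E_\infty$-algebra. Then $HH_*(A)$ is a graded
commutative algebra containing $H^*(A)$, and $B$ is a derivation. Multiplication
gives a split injection $\mu:H^*(A)\to HH^*(A)$, and $i_{\mu(z)}$ is the product
by $z$. Therefore $L_{\mu(z)}$ is the product by $B(z)$, and
\begin{equation}\label{bracket}
\{\mu(z),\phi\}\cap u=\pm B(z)\cdot(\phi\cap u)\pm\phi\cap(B(z)\cdot u).
\end{equation}
This is the Hochschild form of~\cite[Theorem 2.2 (6)]{KM}.

Let $R=C^*(BG)$. By Jones~\cite{Jones}, $HH_*(R)\cong H^*(LBG)$, with $B$
corresponding to $\Delta$. The next theorem is the usual description of a
convolution algebra as an Ext algebra~\cite[Section 8.6]{CG}, applied to the
diagonal of $BG$; compare~\cite{FT}. For the unit, see also~\cite{GL}. All our
groups have even dimension, so no signs arise.

\begin{thm}\label{cap}
Suppose that $d$ is even.

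(1) The algebra $\bH^*(LBG)$ has a unit $\I$. It is a volume form on $R$, and
$-\cap\I$ is an isomorphism of BV algebras
$(HH^*(R),\Delta_\I)\cong\bH^*(LBG)$.

(2) The line spanned by $\I$ is preserved by every self-equivalence of
$BG^\wedge_p$.

(3) On based loops, $\I$ restricts to a generator of $H^d(G)$. On constant
loops, it restricts to the Euler class of the adjoint representation.
\end{thm}

\begin{proof}
Put $E=R\otimes R$. Up to homotopy, the diagonal $BG\to BG\times BG$ is an
oriented bundle with fibre $G$, whose vertical tangent bundle is the adjoint
bundle. So $R$ is a perfect $E$-module with $k\otimes_ER\simeq C^*(G)$, and
integration along the fibre is an $E$-linear map $\int:R\to E$ of degree $-d$.
The pairing $(a,b)\mapsto\int ab$ is perfect: this can be checked after applying
$k\otimes_E-$, where it is Poincar\'e duality. Hence
$$
\Phi:R\otimes_ER\longrightarrow\Hom_E(R,R),\qquad
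\Phi(a\otimes b)(a')=a\textstyle\int ba',
$$
is an equivalence of degree $-d$. Under $\Phi$, composition corresponds to
$$
(a\otimes b)\circ(a'\otimes b')=a\bigl(\textstyle\int ba'\bigr)\otimes b'.
$$

The pair of pants retracts onto the graph with two vertices joined by three
edges, and its boundary circles correspond to the three pairs of edges. The
space of maps from this graph to $BG$ has cochains $R\otimes_ER\otimes_ER$. The
dual of the loop coproduct pulls back along the pairs $12$ and $23$, multiplies,
and integrates out the middle edge. So it is the product $\circ$, once the
orientations are chosen alike. Thus $u\circ u'=\Phi(u)\cap u'$. It follows that
$\I=\Phi^{-1}(\mathrm{id})$ is a unit and that $-\cap\I$ is the inverse of
$\Phi$. In a BV algebra, $\Delta$ kills the unit. This proves (1).

Since $\Hom_E(R,E)$ is a shift of $R$, the map $\int$ is unique up to a scalar.
This proves (2). Finally, $\I$ is the copairing of the Poincar\'e pairing, that
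is, the class of the fibrewise diagonal of our bundle. This gives (3).
\end{proof}

\begin{lem}\label{nondegenerate}
Let $A$ be an augmented $E_\infty$-algebra with $H^{\leq1}(A)=k$, such that the
Hopf algebra $\cH=H^*(k\otimes_Ak)$ is finite dimensional. If $u\in HH_*(A)$
restricts to a non-zero element of top degree of $\cH$, then $-\cap u$ is
bijective.
\end{lem}

\begin{proof}
The $A\otimes A$-module $A$ is perfect, and $u$ defines a map $A^\vee\to A$ from
its dual. The cap product with $u$ is composition with this map. After applying
$k\otimes_{A\otimes A}-$, we get the map $\cH^\vee\to\cH$ defined by the
coproduct of the top class, with the antipode applied to one factor. The top
class is an integral of $\cH$, so this map is bijective. Hence $A^\vee\to A$ is
an equivalence.
\end{proof}

\section{Polynomials up to translation and the main theorem}

From now on, $(G,p)$ is one of the following pairs.
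$$
\begin{array}{c|c|c|c|c}
G&p&s&e&w_1,\dots,w_{s-1}\\ \hline
PU(p)&\text{odd}&1&1&\\
F_4&3&2&4&6\\
E_6&3&3&4&6,\ 9\\
E_8&5&2&6&20
\end{array}
$$
In each case the rank is $r=s(p-1)$, the dimension is $d=r(pe+1)$, and
$w_j>(p-2)e$. We put $\nu=(d+r)/2=r(pe+2)/2$.

Let $X$ be the affine space over $k$ of tuples $(f,g_1,\dots,g_{s-1})$ of
polynomials in $t$, where $f$ is monic of degree $p$ and $\deg g_j\leq p-2$. It
has dimension $r+1$. Its \emph{coordinates} are the coefficients of the $g_j$
and the non-leading coefficients of $f$. We grade $\cO=k[X]$ by \emph{weight},
so that $f$ has weight $pe$ and $g_j$ has weight $w_j$ when $t$ is given weight
$e$. The group $\Ga=\Spec k[y]$, with $y$ of weight $e$, acts on $X$ by
replacing $t$ with $t+y$. Let
$$
A=C^*(\Ga;\cO),\qquad A^m=\cO[y_1,\dots,y_m],
$$
be the standard complex for rational cohomology, with its cup product. It comes
from a cosimplicial commutative algebra, so it is an $E_\infty$-algebra. An
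element of cohomological degree $m$ and weight $w$ has \emph{bidegree} $(m,w)$
and \emph{total degree} $m+2w$. Comparisons with topology use the total degree.

Let $\Omega=\cO\otimes\Lambda(\bar v)$ be the algebra of differential forms on
$X$, with zero differential. Here $v$ runs over the coordinates, and its de Rham
differential $\bar v$ has cohomological degree $-1$ and the same weight as $v$.
Let $K=\Omega[y]$ be the commutative differential graded algebra with
$\cO[y]$-linear differential
$$
\delta\bar f(t)=f(t+y)-f(t),\qquad \delta\bar g_j(t)=g_j(t+y)-g_j(t).
$$
The group $\Ga$ acts on $K$, fixing $y$.

\begin{lem}\label{loops}
(1) We have $HH_*(A)\cong H^*(\Ga;K)$ as algebras. The map
$\pi:H^*(\Ga;K)\to H^*(\Ga;\Omega)$ given by $y\mapsto0$ is the natural map to
the Hochschild homology of $A$ relative to $C^*(\Ga;k)$.

(2) We have $k\otimes_Ak\simeq k\otimes_\cO k[y]$, where $\cO\to k[y]$ is given
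by the orbit of the origin. This holds for any connected graded commutative
$\Ga$-algebra $\cO$.
\end{lem}

\begin{proof}
These are the derived free and based loops of the stack $[X/\Ga]$;
compare~\cite{BFN}. A complex of representations of $\Ga^n$ in non-negative
weights is filtered by weight, with trivial quotients. Hence $C^*(\Ga^n;-)$
takes tensor products of such complexes to tensor products over $C^*(\Ga^n;k)$.
In each weight the normalized cochain complex is bounded, so this functor also
preserves colimits, and therefore relative tensor products.

By Shapiro's lemma, $k\simeq C^*(\Ga;k[y])$, which gives (2). Similarly
$A\simeq C^*(\Ga^2;\cO[y])$ as an algebra over
$A\otimes A\simeq C^*(\Ga^2;\cO\otimes\cO)$. Here $X\times\Ga$ maps to
$X\times X$ by the projection and the action. Therefore
$$
A\otimes_{A\otimes A}A\simeq
C^*(\Ga;\cO\otimes_{\cO\otimes\cO}\cO[y]).
$$
Since $\Ga$ acts by affine transformations, the Koszul resolution of the diagonal
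of $X$ is equivariant. It turns the coefficients into $K$. In the relative case
the coefficients are $\cO\otimes_{\cO\otimes\cO}\cO\simeq\Omega$.
\end{proof}

Write $\delta=y\iota$. Then $\iota$ is the Koszul differential of a sequence
generating an ideal $I\subset\cO[y]$. On polynomials of degree less than $p$, the
operator $h\mapsto(h(t+y)-h(t))/y$ is $d/dt$ followed by an invertible operator
fixing the constants. So $I$ is the ideal of the locus
\begin{equation}\label{locus}
f=t^p-y^{p-1}t+f(0),\qquad g_j=g_j(0).
\end{equation}
Let $\vol$ be the product of all the $\bar v$, and put
$$
\omega=\iota(\vol)\in HH_*(A),\qquad
\rho=\left[\frac{(y_1+y_2)^p-y_1^p-y_2^p}{p}\right]\in H^2(\Ga;k).
$$
The classes $\omega$ and $\rho^{r/2}$ have bidegrees $(-r,\nu)$ and $(r,\nu-r)$.
Both have total degree $d$.

Since $I$ has height at least $2$, the complex $K$ has no cohomology below degree
$-r$, and $H^{-r}(K)=\cO\omega$. Therefore
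\begin{equation}\label{bottom}
HH_*(A)\text{ is zero for }m<-r,\text{ and is }k\omega
\text{ in bidegree }(-r,\nu).
\end{equation}
In particular $B\omega=0$. The restriction of $\omega$ to $k\otimes_Ak$ is the top
class $\pm y^{p-1}\prod_{v\neq f(0)}\bar v$. By Lemma~\ref{nondegenerate},
$\omega$ is a volume form.

\begin{thm}\label{main}
Let $(G,p)$ be $(F_4,3)$, $(E_6,3)$, $(E_8,5)$, or $(PU(p),p)$ with $p$ odd.

(1) The differential graded algebras $C^*(BG;\F_p)$ and $A$ are
quasi-isomorphic.

(2) We have $H^*(LBG;\F_p)\cong H^*(\Ga;K)$ as graded vector spaces, and
$\bH^*(LBG;\F_p)\cong HH^*(A)$ as Gerstenhaber algebras.

(3) There is $c\in\F_p^\times$ such that $\omega+c\rho^{r/2}$ is a volume form
and
$$
\bH^*(LBG;\F_p)\cong\bigl(HH^*(A),\Delta_{\omega+c\rho^{r/2}}\bigr)
$$
as BV algebras. Over $\overline{\F}_p$, one can take $c=1$.

(4) The unit of $\bH^*(LBG;\F_p)$ is not in the image of $\Delta$, and this BV
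algebra is not isomorphic to $(HH^*(A),\Delta_\omega)$.
\end{thm}

Parts (1) and (2) are proved in Sections~\ref{splitting} and~\ref{E6}, and parts
(3) and (4) in Section~\ref{BV}. The quasi-isomorphism in (1) is one of
associative algebras, so we make no claim in (2) about the cup product of $LBG$.

\begin{cor}\label{ring}
As rings, $H^*(BG;\F_p)\cong H^*(\Ga;\cO)$. The restriction to the Weyl group
invariants $H^*(BT;\F_p)^W$ corresponds to the projection onto $\cO^{\Ga}$. In
particular, it has a multiplicative section.
\end{cor}

The surjectivity of this restriction is due to Kameko and Mimura~\cite{KaMi}.
Its kernel $H^{>0}(\Ga;\cO)$ is given by Lemma~\ref{periodic} and
Proposition~\ref{tate}.

\begin{ex}
For $F_4$, write $f=t^3+b_1t^2+b_2t+b_3$ and $g_1=c_1t+c_0$. We have the
invariants $c_1$, $b_1$, $u=b_2c_1+b_1c_0$, the resultant $N$ of $f$ and $g_1$,
and the discriminant of $f$. Their total degrees are $4$, $8$, $20$, $36$ and
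$48$, and they satisfy
$$
u^3=b_1^3N-c_1^3\operatorname{disc}(f)+b_1^2c_1u^2.
$$
The classes $\epsilon$, $\eta_1$, $\epsilon'$, $\rho$ of
Section~\ref{computations} have total degrees $9$, $21$, $25$, $26$. These are
the degrees of Toda's nine generators of $H^*(BF_4;\F_3)$~\cite{Toda73}.
\end{ex}

\section{Relation with the maximal torus}\label{torus}

Let $Y_\bullet$ be the \v{C}ech nerve of $BT\to BG$, so that $Y_n$ is the Borel
construction of $(G/T)^{n+1}$. Its realization is $BG$. The integral cohomology
of each $Y_n$ is free and concentrated in even degrees. Using the canonical
truncations, put
$$
F_wR=\operatorname{Tot}\,\tau^{\leq2w}C^*(Y_\bullet),\qquad w\geq0.
$$
This makes $R$ a filtered $E_\infty$-algebra with $F_0R=k$. The cone of
$F_wR\to R$ lies in degrees at least $2w+2$, so the filtration is exhaustive.
The associated graded algebra $\gr R$ is the totalization of the cosimplicial
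commutative algebra $H^*(Y_\bullet)$, where $H^{2w}$ has weight $w$.

\begin{thm}\label{graded}
There is an equivalence $\gr R\simeq A$ of weight-graded $E_\infty$-algebras.
\end{thm}

We use three classical facts. For (a) and (c), see~\cite{BB} for $PU(p)$,
\cite{Araki} for $F_4$, \cite{KoMi,MS} for $E_6$ and~\cite{Kono} for $E_8$. For
(b), see~\cite{Kac}.

(a) The algebra $H^*(G)$ is $k[x]/(x^p)\otimes\Lambda(x_{2w-1})$. Here $|x|=2e$,
and $w$ runs over the weights of the coordinates of $X$ other than $f(0)$. These
weights are distinct and less than $pe$. The class $x$ is the Bockstein of $x_1$
for $PU(p)$, and of $\mathcal P^1x_3$ otherwise. So it is the reduction of the
suspension of a class in $H^{2e+1}(BG;\Z_{(p)})$.

(b) The projection $G\to G/T$ identifies $H^*(G/T)/(H^2(BT))$ with $k[x]/(x^p)$.

(c) If $w=w_j-ie$ with $0\leq i<p-2$, then the reduced coproduct of $x_{2w-1}$ is
a non-zero multiple of $x\otimes x_{2(w-e)-1}$, modulo terms with a decomposable
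factor.

\begin{proof}[Proof of Theorem~\ref{graded}]
We first work over $\Z_{(p)}$. Put $S=H^*(Y_0;\Z_{(p)})$ and
$\Gamma=H^*(Y_1;\Z_{(p)})$. Then $\Spec\Gamma\rightrightarrows\Spec S$ is a finite
free groupoid, whose nerve has coordinate ring $H^*(Y_\bullet;\Z_{(p)})$.

The class in (a) is a map $BG\to K(\Z_{(p)},2e+1)$. Choose a null-homotopy of its
restriction to $BT$. The induced map of \v{C}ech nerves gives a $1$-cocycle
$\tilde x\in\Gamma$ of weight $e$, which restricts to $x$ on $G=\Omega BG$. By (b)
and Nakayama's lemma, $\Gamma$ is generated by $\tilde x$ and the two copies of
$S$.

Add a variable $\zeta$ of weight $e$, and extend the two maps $S\to\Gamma$ by
$\zeta\mapsto\zeta$ and $\zeta\mapsto\zeta+\tilde x$. The map
$S[\zeta]\otimes S[\zeta]\to\Gamma[\zeta]$ is onto. So
$\Spec\Gamma[\zeta]\rightrightarrows\Spec S[\zeta]$ is a finite free equivalence
relation. Let $\widetilde\cO$ be its ring of invariants.
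By~\cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3}, $S[\zeta]$ is finite and faithfully
flat over $\widetilde\cO$, and
$\Gamma[\zeta]=S[\zeta]\otimes_{\widetilde\cO}S[\zeta]$. Hence
$\cO'=\widetilde\cO/p$ is a regular connected graded algebra, that is, a
polynomial algebra. It has $r+1$ generators.

Translation of $\zeta$ commutes with the groupoid, so $\Ga$ acts on
$\widetilde\cO$. Taking the cohomology of $S[\zeta]/p$ with respect to the groupoid
and to $\Ga$ in the two possible orders, we obtain
$$
\gr R\simeq C^*(\Ga;\cO').
$$
It remains to identify $\cO'$ with $\cO$. Let $\partial$ be the derivation of
weight $-e$ given by the action.

The stabilizer of the origin of $\Spec\cO'$ has coordinate ring
$k\otimes_S\Gamma\otimes_Sk$, with underived tensor products. By (b), it is
$\alpha_p=\Spec k[y]/(y^p)$. So the orbit map $\cO'\to k[y]$ sends one generator
$b$, of weight $pe$, to $y^p$, and the other generators to multiples of $y^p$. By
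Lemma~\ref{loops} (2),
$$
\cH:=H^*(k\otimes_{\gr R}k)=k[y]/(y^p)\otimes\Lambda(\xi_v),
$$
with one class $\xi_v$ of bidegree $(-1,w)$ for each generator $v\neq b$ of weight
$w$. The filtration of $R$ gives a spectral sequence of Hopf algebras from $\cH$
to $H^*(k\otimes_Rk)=H^*(G)$. Both have dimension $p2^r$, so it collapses.
Comparing Poincar\'e polynomials, we see that the generators of $\cO'$ have the
same weights as the coordinates of $X$.

The group $\alpha_p$ acts on $\cH$ by conjugation. Let $\mathfrak m$ be the
augmentation ideal of $\cO'$. The map
$\cH\to\Tor^{\cO'}(k,k)=\Lambda(\mathfrak m/\mathfrak m^2)$ sends $\xi_v$ to $v$,
and it is equivariant for the natural action of $\alpha_p$ on
$\mathfrak m/\mathfrak m^2$. So on the indecomposables of $\cH$, the
antisymmetrized coproduct of $\xi_v$ is $\pm y\wedge\xi_{\partial v}$. The
generators of $\cH$ lift to generators of $H^*(G)$, and the term displayed in (c)
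has weight $w$, so it is visible in $\cH=\gr H^*(G)$. Therefore, if $v_j$ is the
generator of weight $w_j$, then $\partial^iv_j$ is indecomposable for
$0\leq i\leq p-2$. Let $g_j(t)\in\cO'[t]$ be the image of $v_j$ under the coaction.
Its coefficient of $t^{p-1}$ has weight $-2$, $1$ or $-4$, and $\cO'$ is zero in
these weights. So $\deg g_j\leq p-2$.

Lift $b$ to $\widetilde\cO$, and let $f(t)$ be its image under the coaction. After
rescaling by a unit, $f=t^p+b_1t^{p-1}+\cdots+b$. Then $\partial b_1=p$. In weight
$e$, the derivation $\partial$ kills the decomposables. It also takes values in
$p\Z_{(p)}$ there, since $\alpha_p$ fixes the origin modulo $p$. If $b_1$ were
decomposable modulo $p$, then $p^2$ would divide $\partial b_1$. So
$\partial^{p-1}b=(p-1)!\,b_1$ is indecomposable in $\cO'$. Since $\partial$
preserves $\mathfrak m^2$, the same holds for $\partial^ib$ for all $i<p$.

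Thus the coefficients of $f$ and of the $g_j$ are polynomial generators of $\cO'$.
By coassociativity, $\Ga$ acts on these polynomials by translation.
\end{proof}

\section{Hochschild homology computations}\label{computations}

For a bounded complex $M$ of representations of $\Ga$, put
$\hH^*(M)=H^*(\Ga;M)[\rho^{-1}]$. We write $\hH$ for $\hH^*(\cO)$. The goal of
this section is Theorem~\ref{annihilator}.

\begin{lem}\label{periodic}
Let $M$ be a bounded complex of equivariant $\cO$-modules with no cohomology
above degree $n$. Then $H^m(\Ga;M)\to\hH^m(M)$ is bijective for $m>n$.
\end{lem}

\begin{proof}
Let $P$ be the space of polynomials in $t$ of degree less than $p$. The extension
$$
0\to k\to P\xrightarrow{d/dt}P\to k\to0
$$
is non-trivial on $\alpha_p$, so by weight it represents a non-zero multiple of
$\rho$. Now $P\otimes\cO=\cO[t]/(f)$, where $\Ga$ translates the root $t$. So
$P\otimes M$ is a complex of equivariant $k[t]$-modules. Such modules are
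coinduced from the trivial group. Hence $H^m(\Ga;P\otimes M)=0$ for $m>n$, and
$\rho:H^m(\Ga;M)\to H^{m+2}(\Ga;M)$ is bijective for $m>n$.
\end{proof}

Let $\epsilon\in H^1(\Ga;k)$ be the class of the cocycle $y$. Let $\epsilon'$ and
$\rho'$ be the pull-backs of $\epsilon$ and $\rho$ by Frobenius. Let
$\eta_j\in H^1(\Ga;\cO)$ be the class of the cocycle $\int_0^yg_j(t)\,dt$, and let
$\gamma_j$ be its de Rham differential. Let $N_j$ be the resultant of $f$ and
$g_j$. Let $\Xi$ be the product of the differentials of the $p$ non-leading
coefficients of $f$.

\begin{prop}\label{tate}
With $j$ running from $1$ to $s-1$, we have
$$
\hH=k[\rho^{\pm1},\rho',N_j]\otimes\Lambda(\epsilon,\epsilon',\eta_j),\qquad
\hH^*(\Omega)=\hH\otimes k[\gamma_j]/(\gamma_j^p)\otimes\Lambda(\Xi).
$$
\end{prop}

\begin{proof}
Let $V_n$ be the indecomposable $\alpha_p$-module of dimension $n\leq p$. We first
describe the symmetric and exterior powers of $V_p$ and $V_{p-1}$ modulo free
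modules; compare~\cite{AF}.

If $L$ is free and $0<i<p$, then $\Lambda^iL$ is a summand of $L^{\otimes i}$, so
it is free. Let $P_n$ be the space of polynomials of degree less than $n$.
Division by the Vandermonde determinant identifies $\Lambda^{p-1}P_{n+p-1}$ with
the symmetric polynomials in $p-1$ variables of degree at most $n$ in each
variable. This is $S^nV_p$, where $V_p$ is spanned by $1$ and the elementary
symmetric polynomials. Now $P_{n+p-1}$ is the sum of a free module and a module of
dimension $(n-1)\bmod p$. So $S^nV_p$ is free unless $p$ divides $n$, in which
case it is the sum of $k$ and a free module. If $v$ generates $V_p$, the
projection $S(V_p)\to k[v]$ shows that
$$
S(V_p)=k[v^p]\oplus\text{free}.
$$
The exact sequences $0\to S^{n-1}V_p\to S^nV_p\to S^nV_{p-1}\to0$ then show that
$S(V_{p-1})$ is $k[v^p]\otimes(k\oplus V_{p-1})$ modulo free modules. A non-zero
class in $H^1(\alpha_p;V_{p-1})$ is an isomorphism $k[-1]\to V_{p-1}$ in the stable
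category. The symmetric group acts on $k[-1]^{\otimes i}$ by the sign. So for
$i<p$, the $i$-th power of this class is a stable isomorphism
$k[-i]\to\Lambda^iV_{p-1}$.

The group $\alpha_p$ acts linearly on $X$. The coordinates of $f$ span a copy of
$V_p$ generated by $b=f(0)$. Those of $g_j$ span a copy of $V_{p-1}$ generated by
$v_j=g_j(0)$. The class $\eta_j$ is non-zero on $\alpha_p$, because the extension
that it classifies is given by the coefficients of an antiderivative of $g_j$,
and this is $V_p$. The difference $N_j-v_j^p$ has degree between $1$ and $p-2$ in
the coordinates of $f$, so it lies in a free summand. Since
$H^*(\alpha_p;k)=\Lambda(\epsilon)\otimes k[\rho]$, we get
\begin{gather*}
H^*(\alpha_p;\Omega)[\rho^{-1}]=C\otimes k[b^p],\\
C=k[\rho^{\pm1},N_j]\otimes\Lambda(\epsilon,\eta_j,\Xi)\otimes
k[\gamma_j]/(\gamma_j^p).
\end{gather*}

The classes in $C$ come from $\Ga$, so $\Ga/\alpha_p$ fixes them. It sends $b^p$ to
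$f(y)^p$. The $p$-th powers of the other coordinates of $f$ lie in the free
summand, so this is $b^p+y^{p^2}$. By Shapiro's lemma,
$H^*(\Ga/\alpha_p;k[b^p])=\Lambda(\epsilon')\otimes k[\rho']$. Thus the
Hochschild-Serre spectral sequence, with $\rho$ inverted, has
$E_2=C\otimes\Lambda(\epsilon')\otimes k[\rho']$. This is generated by permanent
cycles. Inverting $\rho$ does not affect convergence: in bidegree $(m,w)$, the
length of the filtration is bounded in terms of $2w-pem$, which $\rho$ does not
change. This gives $\hH^*(\Omega)$, and $\hH$ is its part of form degree zero.
\end{proof}

We call $2w-pem$ the \emph{excess} of the bidegree $(m,w)$.

\begin{cor}\label{excess}
Suppose that $m$ is even. Then $\hH$ and $\hH^*(K)$ vanish in bidegree $(m,w)$ if
the excess is negative. They are spanned by $\rho^{m/2}$ if the excess is zero.
\end{cor}

\begin{proof}
Filtering $K$ by form degree, we see that $\hH^*(K)$ is, up to a finite
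filtration, a subquotient of $\hH^*(\Omega)[y]$. The class $\rho$ has excess $0$,
and the other even generators have positive excess. The class $\epsilon$ has
excess $-(p-2)e$. The other odd generators $\epsilon'$, $\eta_j$ and $\Xi$ have
excess $pe$, $2w_j-(p-2)e$ and $p(2p+1)e$, all greater than $(p-2)e$. Finally,
$\rho^{m/2}$ is non-zero, since $\hH$ is a retract of $\hH^*(K)$.
\end{proof}

The short exact sequence $0\to K\xrightarrow{y}K\to\Omega\to0$ gives an exact
sequence of $HH_*(A)$-modules
\begin{equation}\label{long}
HH_*(A)\xrightarrow{\ \pi\ }H^*(\Ga;\Omega)\xrightarrow{\ \kappa\ }HH_*(A)
\xrightarrow{\ y\ }HH_*(A),
\end{equation}
in which $\kappa(\vol)=\omega$.

\begin{lem}\label{connes}
(1) For $z\in H^*(A)$, the class $\pi B(z)$ is the de Rham differential of $z$
plus terms of form degree at least $2$. Moreover, $B(z)\omega=0$.

(2) We have $B(\epsilon)=\pm y$. The image of $B(\eta_j)$ in $H^0(K)=\cO[y]/yI$ is
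$\pm\int_0^yg_j(t)\,dt$.
\end{lem}

\begin{proof}
(1) By Lemma~\ref{loops}, $\pi B$ is induced by Connes' operator of $\cO$. This is
a map $\cO\to\bigoplus_i\Omega^i[i-1]$ in the derived category of representations
of $\Ga$, where $\Omega^i$ is the module of $i$-forms. Its component for $i=0$ lies
in a negative Ext group, and its component for $i=1$ is the de Rham differential.
It follows that $B(z)\omega=\pm\kappa(\pi B(z)\cdot\vol)=0$.

(2) Suppose first that $X$ is replaced by a point. Then $B(\epsilon)$ is a multiple
of $y$ by its bidegree. On based loops it restricts to the suspension of
$\epsilon$, so it is $\pm y$. In general, a $1$-cocycle is a map of stacks
$[X/\Ga]\to B\Ga$, and $H^0(K)$ is the coordinate ring of the stabilizer group
scheme. Both claims follow by naturality.
\end{proof}

\begin{thm}\label{annihilator}
Let $a\in\hH^*(K)$ be annihilated by $B(\epsilon)$ and by all the $B(\eta_j)$. Then
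$a\in\hH\omega$.
\end{thm}

\begin{proof}
Put $\tilde\gamma_j=\pi B(\eta_j)$. By Lemma~\ref{connes}, $\tilde\gamma_j$ is
$\gamma_j$ plus terms of higher form degree. It is a sum of even monomials of
positive form degree, so $\tilde\gamma_j^p=0$. By Proposition~\ref{tate},
$$
\hH^*(\Omega)=J\oplus J\,\Xi,\qquad
J=\hH\otimes k[\tilde\gamma_j]/(\tilde\gamma_j^p).
$$
If $\Pi=\prod_j\tilde\gamma_j^{p-1}$, then $\hH\,\Pi\,\Xi=\hH\vol$.

Invert $\rho$ in~\eqref{long}. The algebra $J$ is in the image of $\pi$. So
$\kappa(J)=0$, and the elements $u\in J$ with $\kappa(u\Xi)=0$ form an ideal. If
this ideal were non-zero, it would meet $\hH\,\Pi$. Then $z\omega=0$ for some
non-zero $z\in\hH$. This is impossible, since $z\mapsto z\omega=\mu(z)\cap\omega$ is
injective on $H^*(A)$, and hence on $\hH$. So $\kappa$ is injective on $J\,\Xi$.

Since $ya=0$, we have $a=\kappa(u\Xi)$ for some $u\in J$. Since $B(\eta_j)a=0$, we
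have $\tilde\gamma_ju=0$ for all $j$. Therefore $u\in\hH\,\Pi$, and
$a\in\kappa(\hH\vol)=\hH\omega$.
\end{proof}

\section{The cochain algebra of $BG$}\label{splitting}

By a \emph{filtered model} of $R$, we mean a free associative algebra
$k\langle U\rangle$ on a finite dimensional space $U$ in positive weights, with a
differential
$$
D=D_0+D_1+D_2+\cdots
$$
and an equivalence of filtered algebras $(k\langle U\rangle,D)\simeq R$. Here $D_j$
is a derivation lowering weight by $j$, $D_0$ is decomposable, and $F_w$ is
spanned by the elements of weight at most $w$. By Theorem~\ref{graded},
$(k\langle U\rangle,D_0)\simeq A$.

Let $q$ be a primitive root modulo $p$. Let $\sigma$ be the automorphism of
$k\langle U\rangle$ which multiplies weight $w$ by $q^w$.

\begin{lem}\label{adams}
There is a filtered model in which $\sigma$ commutes with $D$ and is induced by a
self-equivalence of $BG^\wedge_p$. In this model, $D_j=0$ unless $p-1$ divides $j$.
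\end{lem}

\begin{proof}
We attach generators one weight at a time. In weight $w$, we take for $U_w$ the
cohomology of the cone of $F_wk\langle U_{<w}\rangle\to F_wR$. Then $D_0$ is
decomposable. So $U$ is a shift of the reduced cohomology of $k\otimes_Ak$, which
is finite dimensional.

The unstable Adams operation $\psi^q$ on $BG^\wedge_p$ is compatible with the
$q$-th power map of $T$~\cite{Wilkerson}. So it acts on the filtered algebra $R$.
It acts on $H^{2w}(Y_n;\Z_p)$ by $q^w$, since this holds rationally and the group
is torsion free. Represent $\psi^q$ by a filtered endomorphism $\psi$ of the model.
It acts on the indecomposables of weight $w$ of $(k\langle U\rangle,D_0)$ by $q^w$.
So it is an automorphism, with $q^w$ as its only eigenvalue on $\gr_w$. It has
finite order, since it is determined by its restriction to a finite set $F_w$.

For $n$ large, $\psi^{p^n}$ is therefore diagonalizable and acts on $\gr_w$ by
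$q^w$. Replace each generator of weight $w$ by its projection to the
$q^w$-eigenspace of $F_w$. With these generators, $\psi^{p^n}=\sigma$.
\end{proof}

The Hochschild cochains of $(k\langle U\rangle,D)$, with their bracket, are computed
by the cone of
$\operatorname{ad}:k\langle U\rangle\to\operatorname{Der}k\langle U\rangle$~\cite{FMT}.
The same holds for $D_0$. So in negative weights, $HH^*(A)$ is the cohomology of
the derivations of $(k\langle U\rangle,D_0)$, shifted by one. Let $\mathrm{Ob}_j$ be
the part of $HH^*(A)$ of total degree $2$ and weight $-j$, that is, of bidegree
$(2j+2,-j)$. If $D_j$ is the first non-zero term after $D_0$, then $[D_0,D_j]=0$,
and $D_j$ defines a class $o\in\mathrm{Ob}_j$.

\begin{prop}\label{obstruction}
(1) We have $\mathrm{Ob}_j=0$ for $j\geq r$.

(2) If $D_j$ is the first non-zero term after $D_0$ in a filtered model, and $p-1$
divides $j$, then its class $o$ is zero.
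\end{prop}

\begin{proof}
For $o\in\mathrm{Ob}_j$, put $a=o\cap\omega$. It suffices to show that $a=0$. The
bidegree of $a$ is $(m,\nu-j)$, where $m=2j+2-r$ is even. If $m>0$, then by
Lemma~\ref{periodic} it suffices to show that $a$ vanishes in $\hH^*(K)$.

(1) Here $m>0$, and the excess of $a$ is $(r-j)(2pe+2)-2pe<0$. So
Corollary~\ref{excess} applies.

(2) Suppose that $z\in H^*(A)$ has weight $w$ and lifts to $H^*(F_wR)$. Since $R$
is a filtered $E_\infty$-algebra, $\mu(z)$ lifts to a cocycle
$\phi_0+\phi_1+\cdots$ in the Hochschild complex of the model, with $\phi_i$ of
weight $w-i$. In weight $w-j$, the cocycle condition says that $[D_j,\phi_0]$ is a
coboundary for $D_0$. So $\{o,\mu(z)\}=0$. By~\eqref{bracket} and
Lemma~\ref{connes} (1),
\begin{equation}\label{killed}
B(z)\,a=0.
\end{equation}

The classes $\epsilon$ and $\eta_i$ do lift. Indeed, each has bidegree $(1,w)$ with
$w<2pe$. The obstructions to lifting lie in $H^*(A)$ in bidegrees
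$(2(w-w')+2,w')$ with $w'<w$. These have negative excess, so the groups vanish by
Lemma~\ref{periodic} and Corollary~\ref{excess}.

By Theorem~\ref{annihilator}, the image of $a$ in $\hH^*(K)$ is $z\omega$ for some
$z\in\hH$ of bidegree $(2j+2,-j)$. This bidegree has negative excess, so $z=0$.
Thus
\begin{equation}\label{local}
a\text{ vanishes in }\hH^*(K).
\end{equation}
Since $j\geq p-1$ and $r=s(p-1)$, we have $m>0$ unless $G=E_6$ and $j=2$. That case
is Lemma~\ref{last} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (1) and (2)]
Start with the model of Lemma~\ref{adams}. Let $D_j$ be the first non-zero term
after $D_0$. By Proposition~\ref{obstruction}, $D_j=[D_0,\theta]$ for a derivation
$\theta$ of total degree $0$ and weight $-j$. Conjugate $D$ by the automorphism
sending $u\in U$ to $u+\theta(u)$. This removes $D_j$ and does not change the
earlier terms. The automorphism commutes with $\sigma$, so we can repeat the step.
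Since $U$ is finite dimensional, we reach a filtered model with $D=D_0$. This
proves (1). Part (2) follows by Theorem~\ref{cap} and Lemma~\ref{loops}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ring}]
The equivalence $A\simeq R$ is filtered and induces the identity on $\gr$. The
restriction to $BT$ sends $F_wR$ to $\tau^{\leq2w}C^*(BT)$. So it kills the classes
of bidegree $(m,w)$ with $m>0$. On the classes with $m=0$, it is the inclusion of
the invariants of the groupoid. Its image is $H^*(BT)^W$
by~\cite[Theorem 1.1]{KaMi}.
\end{proof}

\section{Case $G=E_6$}\label{E6}

Here $p=3$, $e=4$ and $\nu=42$. We keep the notation of the proof of
Proposition~\ref{obstruction}, with $j=2$. So $a$ has bidegree $(0,40)$ and
satisfies~\eqref{killed} and~\eqref{local}.

\begin{lem}\label{last}
The class $a$ is zero.
\end{lem}

\begin{proof}
As a representation of $\Ga$, we have $H^0(K)=\cO\oplus yQ$, where $Q=\cO[y]/I$.
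By~\eqref{locus}, $Q=k[y,b,v_1,v_2]$ with $b=f(0)$ and $v_i=g_i(0)$. Let
$a_0+ya_1$ be the image of $a$ in $H^0(K)$.

The leading coefficient $c_1$ of $g_1$ is an invariant of weight $2$. It lifts to
$H^*(F_2R)$, since $F_1R\simeq k$. So $B(c_1)a=0$. Apply $\pi$ and take the
component of form degree one. We get $a_0\bar c_1=0$, so $a_0=0$. Since $ya=0$ and
$Q$ is a domain, also $a_1=0$.

Therefore $a$ comes from a class $a'\in H^0(\Ga;\tau^{<0}K)$. By
Lemma~\ref{periodic}, this group is $\hH^0(\tau^{<0}K)$. Consider the exact sequence
$$
\hH^{-1}(K)\longrightarrow\hH^{-1}(\cO\oplus yQ)\longrightarrow
\hH^0(\tau^{<0}K)\longrightarrow\hH^0(K).
$$
By~\eqref{local}, $a'$ is in the kernel of the last map. So it suffices to show that
the first map is onto in weight $40$. This map is part of a morphism of
$\hH$-algebras, so its image contains $\hH^{-1}(\cO)$.

By Shapiro's lemma, $H^*(\Ga;Q/y)=k[v_1,v_2]\otimes\Lambda(\epsilon)\otimes k[\rho]$.
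By Nakayama's lemma, the classes $\rho^n$ and $\epsilon\rho^n$ span $H^*(\Ga;Q)$ over
$k[y,v_1,v_2]$. So $\hH^{-1}(yQ)$ is spanned in weight $40$ by the classes
$$
\epsilon\rho^{-1}y^nv_1^{n_1}v_2^{n_2},\qquad n\geq1,\quad 4n+6n_1+9n_2=48.
$$
The resultant $N_i$ acts on $Q$ as $v_i^3$. By Lemma~\ref{connes} (2), $B(\eta_i)$
maps to $\pm yv_i$. So the class above is in the image as soon as
$n\geq\bar n_1+\bar n_2$, where $\bar n_i\in\{0,1,2\}$ is the residue of $n_i$
modulo $3$. The equation forces $3\mid n$. If $n\geq6$, the inequality holds. If
$n=3$, then $2n_1+3n_2=12$, so $\bar n_1=0$ and it holds again.
\end{proof}

\section{The BV-operator $\Delta$}\label{BV}

We now identify $R$ and $A$ with the model $(k\langle U\rangle,D_0)$ obtained in
Section~\ref{splitting}. The automorphism $\sigma$ is still induced by a
self-equivalence of $BG^\wedge_p$. By Theorem~\ref{cap}, it remains to determine
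the volume form $\I\in HH_*(A)$, up to a scalar and an automorphism of $A$. We
follow Moser's method for volume forms on manifolds. In characteristic $p$ this
needs the following lemma.

\begin{lem}\label{integrate}
Let $j$ be a positive multiple of $p-1$. Let $\theta$ be a derivation of total
degree $0$ and weight $-j$ commuting with $D_0$. Then there is an automorphism of
$(k\langle U\rangle,D_0)$ which commutes with $\sigma$ and equals $1+\theta$ plus
terms of weight less than $-j$.
\end{lem}

\begin{proof}
Let $\varphi$ be the algebra automorphism given on $U$ by $1+\theta+\theta^2/2$. Up
to terms of weight at most $-3j$, it is given by the same formula on all of
$k\langle U\rangle$. So $\varphi D_0\varphi^{-1}-D_0$ has only terms of weight at
most $-3j$. Now $3j\geq s(p-1)=r$. By Proposition~\ref{obstruction} (1), these terms
can be removed by further conjugations, as in Section~\ref{splitting}. These change
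$\varphi$ only by terms of weight at most $-3j$.
\end{proof}

We also use the following remark. Suppose that $u\in HH_*(A)$ satisfies $Bu=0$, and
that it is homogeneous of degree prime to $p$ for some extra grading of $A$. Then
$u$ is in the image of $B$. Indeed, if $\phi$ is the class of the Euler derivation
of this grading, then $L_\phi u=B(\phi\cap u)$ is a non-zero multiple of $u$.

\begin{proof}[Proof of Theorem~\ref{main} (3) and (4)]
Decompose $\I$ by weight. By~\eqref{bottom}, $\I=\sum_{j\geq0}\omega_j$, where
$\omega_j$ has bidegree $(2j-r,\nu-j)$ and $\omega_0$ is a multiple of $\omega$. The
top class of $k\otimes_Ak$ has weight $\nu$. So $\omega_0\neq0$ by
Theorem~\ref{cap} (3), and we rescale so that $\omega_0=\omega$. By
Theorem~\ref{cap} (2), $\I$ is an eigenvector of $\sigma$. Hence $\omega_j=0$ unless
$p-1$ divides $j$. Since $B$ preserves weight, $B\omega_j=0$ for all $j$.

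Let $j=n(p-1)$ be the least positive index with $\omega_j\neq0$, and suppose that
$n<s$. Modulo $p$ we have $\nu\equiv r\equiv-s$, so the weight of $\omega_j$ is
congruent to $n-s$. This is non-zero, since $s\leq3\leq p$. By the remark above,
$\omega_j$ is in the image of $B$. Since $\omega$ is a volume form,
$$
\omega_j=B(\theta\cap\omega)=L_\theta\omega
$$
for a derivation $\theta$ as in Lemma~\ref{integrate}. The automorphism given by
that lemma for $\theta$ or $-\theta$ removes $\omega_j$. It leaves the earlier terms
unchanged, and it preserves the condition that $p-1$ divides the indices. So we may
assume that $\omega_j=0$ for $0<j<r$.

For $j\geq r$, the cohomological degree of $\omega_j$ is even and positive, and its
excess is $(r-j)(2pe+2)$. By Lemma~\ref{periodic} and Corollary~\ref{excess},
$\omega_j=0$ for $j>r$, and $\omega_r=c\rho^{r/2}$ for some $c\in k$. Therefore
$$
\I=\omega+c\rho^{r/2}.
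$$

Each of our groups has an elementary abelian $p$-subgroup with finite centralizer,
namely a maximal non-toral one~\cite{Griess,AGMV}. This subgroup fixes no non-zero
vector in the adjoint representation. So the Euler class restricts to it as a
product of non-zero linear forms. By Theorem~\ref{cap} (3), $\I$ is non-zero on
constant loops. The image of $\Delta$ vanishes on constant loops. Hence $\I$ is not
in the image of $\Delta$.

On the other hand, $\omega$ is in the image of $B$. If $s=1$, apply the remark above
to the weight, which is $\nu\equiv-1$. If $s\geq2$, apply it to the degree in the
coefficients of $g_1$, which is $p-1$. So $1$ is in the image of $\Delta_\omega$.
This proves (4), and it shows that $c\neq0$.

Finally, for $\lambda\in\overline{\F}_p^\times$, the automorphism multiplying weight
$w$ by $\lambda^w$ sends $\omega+c\rho^{r/2}$ to a multiple of
$\omega+\lambda^{-r}c\rho^{r/2}$. Taking $\lambda^r=c$ completes the proof of (3).
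\end{proof}

\end{document}
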